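\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ks}{\kappa_*}
\newcommand{\ED}{\mathbf{ED}}
\newcommand{\MM}{\mathbf M}
\newcommand{\OO}{\mathbf O}
\newcommand{\ccf}{\chi_{\rm CF}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}

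\title[Essentially disjoint families and nested pseudopowers]
{Essentially disjoint families, conflict free colorings and nested pseudopowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{almost disjoint, essentially disjoint, conflict-free coloring,
revised GCH, pcf theory, pseudopower, coloring number}

\begin{document}

\begin{abstract}
Shelah's Revised GCH implies that for $\kappa\ge\beth_\omega(\nu)$ every
$\nu$-almost disjoint family of sets of size $\kappa$ is essentially disjoint.
It is open whether finitely many exponentiations suffice. We prove that for
uncountable $\nu$ the size $(2^\nu)^{+(d+3)}$ suffices whenever a single pattern
of $d+1$ nested intervals $(\delta,\pp(\delta)]$ fails to occur among the closed
singular cardinals of uncountable cofinality. Nothing is assumed about
pseudopowers of countable cofinality, or about the cardinals that they overlap.

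For example, suppose that
\begin{itemize}
\item $\pp(\delta)=\delta^+$ for every singular $\delta$ of cofinality $\omega_1$
such that $\pp(\chi)\le\delta$ for all singular $\chi<\delta$ of countable
cofinality.
\end{itemize}
Then
\begin{itemize}
\item every family of sets of size $\beth_5$ with finite pairwise intersections is
essentially disjoint, and every family of sets of size at least $\beth_5$ with
finite pairwise intersections has a conflict free coloring with $\beth_5$ colors.
\end{itemize}

The same method bounds the coloring number of a graph in terms of its
list-chromatic number. The main step is a Ramsey type theorem for the pcf operation.
\end{abstract}

\maketitle

\section{Introduction}

Splitting theorems for almost disjoint families go back to Miller \cite{MIL}.
Erd\H os and Hajnal \cite{EH}, Komj\'ath \cite{KOM}, and Hajnal, Juh\'asz and
Shelah \cite{HJS} extended them to infinite bounds on the intersections, using GCH
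or weak forms of it. Since then one of the basic questions has been how much
cardinal arithmetic these theorems really need.

A family is \emph{$\nu$-almost disjoint} if any two of its members share fewer than
$\nu$ points. A family $\mc A$ of sets of size $\kappa$ is \emph{essentially
disjoint} ($\ED$) if its members can be made pairwise disjoint by removing fewer
than $\kappa$ points from each. We write $\MM(\lambda,\kappa,\nu)\to\ED$ if all
$\nu$-almost disjoint families $\mc A\subset[\lambda]^\kappa$ are $\ED$. The
following are known:
\begin{enumerate}[(A)]
\item $\MM(\lambda,\omega_2,\omega)\to\ED$ under GCH (Komj\'ath \cite{KOM});
\item $\MM(\lambda,\beth_\omega,\nu)\to\ED$ for $\nu<\beth_\omega$
(Soukup \cite{SO});
\item $\MM(\lambda,\kappa,\nu)\to\ED$ for $\kappa\ge\beth_\omega(\nu)$
(Kojman \cite{KOJ1}).
\end{enumerate}
Both (B) and (C) rest on Shelah's Revised GCH \cite{Sh460}. Kojman asked whether
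$\beth_\omega(\nu)$ can be lowered to some fixed $\beth_n(\nu)$, and Shelah
\cite{Sh1052} showed that this is a problem of pcf theory. A finite bound is known
when the gaps between $\rho$ and $\rho^\nu$ are small for all $\rho$, see
\cite[Section 2]{KOJ1}. Such a hypothesis restricts the countable power, whose
behavior can be very complicated, see \cite{GI}.

We obtain a finite bound from a hypothesis that leaves pseudopowers of countable
cofinality unrestricted. Recall that for singular $\delta$ the \emph{pseudopower}
$\pp(\delta)$ is the supremum of the cardinals $\cf(\prod\fc/D)$, where $\fc$ is a
cofinal set of $\cf(\delta)$ regular cardinals in $\delta$ and $D$ is an ultrafilter
on $\fc$ containing no bounded set.

\begin{definition}\label{df:O}
Let $\omega\le\sigma<\nu$. A singular cardinal $\delta$ with $\cf(\delta)>\sigma$ is
\emph{$\sigma$-closed} if $\max\pcf(\fc)<\delta$ for every nonempty set $\fc$ of at
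most $\sigma$ regular cardinals from the interval $(\sigma,\delta)$. It is
\emph{$\nu$-wide} if $\pp(\delta)\ge\delta^{+\tau^+}$, where $\tau=2^\nu$.

A \emph{$(\sigma,\nu)$-chain} is a finite sequence $\delta_0,\dots,\delta_r$ of
$\sigma$-closed, $\nu$-wide cardinals such that
$$\delta_i<\delta_{i+1}<\pp(\delta_i)\quad\text{for }i<r.$$
Its \emph{pattern} is $\langle\cf(\delta_0),\dots,\cf(\delta_r)\rangle$.

For $d<\omega$ we write $\OO(\lambda,\nu,d)$ if there are an infinite $\sigma$ and
regular cardinals $\theta_0,\dots,\theta_d\in(\sigma,\nu]$ such that no
$(\sigma,\nu)$-chain below $\lambda$ has the pattern
$\langle\theta_0,\dots,\theta_d\rangle$.
\end{definition}

In Section \ref{sc:ed} we prove
\begin{enumerate}[(A)]
\addtocounter{enumi}{3}
\item $\MM(\lambda,\kappa,\nu)\to\ED$ for $\kappa\ge(2^\nu)^{+(d+3)}$, provided that
$\OO(\lambda,\nu,d)$ holds.
\end{enumerate}
The following statements are special cases of (D). In (E) and (F) take
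$\sigma=\omega$, $\theta_0=\omega_1$ and $d=0$.
\begin{enumerate}[(A)]
\addtocounter{enumi}{4}
\item If $\pp(\delta)=\delta^+$ for every $\omega$-closed $\delta$ of cofinality
$\omega_1$, then $\MM(\lambda,\kappa,\nu)\to\ED$ for all uncountable $\nu$, all
$\kappa\ge(2^\nu)^{+3}$ and all $\lambda$. In particular
$\MM(\lambda,\beth_5,\omega)\to\ED$.
\item If $\chi$ is singular of countable cofinality and GCH holds below $\chi$, then
the conclusion of (E) holds for all $\lambda\le\pp(\chi)$, whatever the
pseudopowers above $\chi$ are.
\item If $\beth_\omega$ is optimal, in the sense that for each $n$ the relation
$\MM(\lambda,\beth_n,\omega)\to\ED$ fails for some $\lambda$, then for all
$\omega\le\sigma<\nu<\beth_\omega$, \emph{every} finite sequence of regular
cardinals from $(\sigma,\nu]$ is the pattern of a $(\sigma,\nu)$-chain.
\end{enumerate}
The term $2^\nu$ cannot be dropped from (D). Without large cardinals, Baumgartner
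\cite{BA} forced $\nu$-almost disjoint families of size $\kappa^+$ in
$[\kappa]^\kappa$ with $\nu<\kappa<2^\nu$.

A coloring of the points is \emph{conflict free} for $\mc A$ if each $A\in\mc A$ has
a color that occurs on it exactly once. As in \cite{SO}, the notation
$\ccf(\lambda,{\ge}\kappa,\nu)\le\rho$ means that every $\nu$-almost disjoint
$\mc A\subset[\lambda]^{\ge\kappa}$ has such a coloring with $\rho$ colors.
Continuing \cite{HJSS}, Soukup \cite{SO} showed that
\begin{enumerate}[(a)]
\item $\ccf(\lambda,{\ge}\beth_\omega,\nu)\le\beth_\omega$ for $\nu<\beth_\omega$.
\end{enumerate}
Kojman \cite{KOJ2}, answering a question of Alon, showed that
\begin{enumerate}[(a)]
\addtocounter{enumi}{1}
\item a graph of list-chromatic number at most $\nu$ has coloring number at most
$\beth_\omega(\nu)$.
\end{enumerate}
Under $\OO(\lambda,\nu,d)$, with $\kappa=(2^\nu)^{+(d+3)}$, we get
\begin{enumerate}[(a${}^*$)]
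\item $\ccf(\lambda,{\ge}\kappa,\nu)\le\kappa$;
\item a graph on $\lambda$ of list-chromatic number at most $\nu$ has coloring number
at most $\kappa$.
\end{enumerate}

These results fall short of a solution of Kojman's problem: we do not prove
$\OO(\lambda,\nu,d)$ in ZFC, and we do not decide whether it can be dropped.

The difficulty lies in the word ``closed''. An almost disjoint family with more
members than points yields many overlapping intervals $(\delta,\pp(\delta)]$. These
$\delta$ may themselves be overlapped by cardinals of countable cofinality, and then
$\OO(\lambda,\nu,d)$ says nothing about them. So the configuration has to be moved
down to closed cardinals, although reduced products over $\omega$ have no rank
function. This is done in Section \ref{sc:ramsey}.

The closest earlier work is that of Gitik and Shelah \cite{GS}. They restricted the
pcf structure above a cardinal $\chi$ of countable cofinality, assuming bounded gaps
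at the cardinals of a suitable uncountable cofinality below $\chi$. We take from them
the idea of representing cardinals by short sequences, making the coordinates
monotone and covering them by generators. Here the gaps may be arbitrary, and only
closed cardinals are restricted. The minimality argument in Lemma \ref{lm:tame}
follows Galvin and Hajnal \cite{GH} and Shelah \cite{Sh460}. The passage from pcf to
families of sets in Section \ref{sc:dense} uses Shelah's method of characteristic
functions, compare \cite[Section 6]{Sh410}.

We follow the notation of \cite{AM} and \cite{JE}.

\section{Generators and free cardinals}\label{sc:tools}

From now on we assume $\OO(\lambda,\nu,d)$, witnessed by $\sigma$ and
$\theta_0,\dots,\theta_d$. Put
$$\tau=2^\nu,\qquad \ks=\tau^{+(d+2)},$$
and let $R$ be the class of regular cardinals above $\ks^+$. By Hausdorff's formula,
$(\tau^{+k})^\nu=\tau^{+k}$ for all $k<\omega$.

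We apply $\pcf$ to subsets of $R$ of size at most $\ks$. Write
$m(\fc)=\max\pcf(\fc)$, with $m(\emptyset)=\max\emptyset=0$. We use the following
theorems of Shelah, see \cite{Shg} or \cite[Sections 3, 4 and 6]{AM}.

\begin{enumerate}[(P1)]
\item $m(\fc\cup\fd)=\max(m(\fc),m(\fd))$ and $|\pcf(\fc)|\le2^{|\fc|}$. If
$\fd\subset\pcf(\fc)$, then $\pcf(\fd)\subset\pcf(\fc)$. If $\rho\in\pcf(\fc)$, then
$m(\fd)=\rho$ for some $\fd\subset\fc$.
\item For every cardinal $\mu$, any $\mu$ members of $\prod\fc$ are bounded modulo
the ideal $\{\fd\subset\fc:m(\fd)\le\mu\}$.
\item (Transitive generators.) For $\fs\in[R]^{\le\ks}$ there are sets
$\fb_\rho\subset\fs$, for $\rho\in\fs$, such that
 \begin{enumerate}[(i)]
 \item $m(\fb_\rho)=\rho$,
 \item $\fb_\rho\in D$ for every ultrafilter $D$ on $\fs$ with
 $\cf(\prod\fs/D)=\rho$,
 \item $\fb_{\rho'}\subset\fb_\rho$ whenever $\rho'\in\fb_\rho$.
 \end{enumerate}
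\end{enumerate}

A \emph{frame} is a set $\fs\in[R]^{\le\ks}$ such that $\pcf(\fc)\subset\fs$ for all
$\fc\in[\fs]^{\le\nu}$, together with sets $\fb_\rho$ as in (P3). Closing off in
$\nu^+$ steps, we see that every member of $[R]^{\le\ks}$ is contained in a frame.
For $\ft\subset\fs$ let $\fb[\ft]=\bigcup_{\rho\in\ft}\fb_\rho$. By (ii) we have
$\ft\subset\fb[\ft]$.

\begin{lemma}\label{lm:frame}
Let $\fs$ be a frame and $\fc\in[\fs]^{\le\nu}$.
\begin{enumerate}[(1)]
\item There is a finite $F\subset\pcf(\fc)$ with $\fc\subset\fb[F]$.
\item $m(\fb[\fc])=m(\fc)$.
\item If $\delta=\sup\fc\notin\fc$ and $|\fc|=\cf(\delta)$, then there is a finite
$F\subset\pcf(\fc)\cap(\delta,\pp(\delta)]$ such that $\fc\setminus\fb[F]$ is
bounded in $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, some ultrafilter on $\fc$ would avoid $\fb_\rho$ for every
$\rho\in\pcf(\fc)$, contrary to (ii). For $F$ as in (1), transitivity gives
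$\fb[\fc]\subset\fb[F]$, and $m(\fb[F])=\max F\le m(\fc)$. This proves (2).

If (3) failed, some ultrafilter $D$ on $\fc$ would avoid the bounded sets and all
$\fb_\rho$ with $\rho\in\pcf(\fc)\cap(\delta,\pp(\delta)]$. But $\cf(\prod\fc/D)$ is
such a $\rho$, again contrary to (ii).
\end{proof}

The next lemma is a form of Shelah's ``no holes'' theorem.

\begin{lemma}\label{lm:holes}
Let $J$ be a proper ideal on a set $W$ of size at most $\nu$, let $\chi_w\in R$ for
$w\in W$, and let $\rho\in R$. Assume that any $\rho$ members of $\prod_w\chi_w$ are
bounded modulo $J$. Then there are regular cardinals $\chi'_w<\chi_w$ such that
$$\rho\in\pcf(\{\chi'_w:w\in Z\}\cap R)\quad\text{for every }Z\subset W
\text{ with }Z\notin J.$$
\end{lemma}

\begin{proof}
There is a bounded, $<_J$-increasing sequence of length $\rho$ in $\prod_w\chi_w$.
Since $\rho>2^{|W|}$, it has an exact upper bound $g$, see \cite[Lemma 24.10]{JE}. We
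can assume that every $g(w)$ is a nonzero limit ordinal below $\chi_w$. Let
$\chi'_w=\cf(g(w))$. Then $\prod_w\chi'_w/J$ has true cofinality $\rho$. As
$(\ks^+)^\nu<\rho$, we have $\{w:\chi'_w\notin R\}\in J$. Now take an ultrafilter
that contains $Z$ and is disjoint from $J$, and take its image under
$w\mapsto\chi'_w$. This does not change the cofinality of the ultraproduct, because
$|W|<\min R$.
\end{proof}

Call $\rho\in R$ \emph{free} if $m(\fc)\le\rho$ for all
$\fc\in[R\cap\rho]^{\le\sigma}$.

\begin{lemma}\label{lm:free}
\mbox{}
\begin{enumerate}[(1)]
\item For each $\rho\in R$ there is a set $\fe$ of at most $\sigma$ free cardinals
with $m(\fe)=\rho$.
\item A singular limit of free cardinals is $\sigma$-closed if its cofinality is
greater than $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction. If $\rho$ is free, take $\fe=\{\rho\}$. Otherwise pick
$\fc\in[R\cap\rho]^{\le\sigma}$ with $m(\fc)>\rho$. By (P2) and Lemma
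\ref{lm:holes} there is $\fc'\in[R\cap\rho]^{\le\sigma}$ with $\rho\in\pcf(\fc')$. By
the inductive assumption, $\fc'\subset\pcf(\fc'')$ for a set $\fc''$ of at most
$\sigma$ free cardinals. By (P1) we have $\rho\in\pcf(\fc'')$, and a subset of
$\fc''$ is as required.

For (2), let $\delta$ be the limit and let $\fc$ be as in Definition \ref{df:O}. Then
$\fc$ lies below some free $\rho<\delta$, so $m(\fc\cap R)\le\rho$. The product of
$\fc\setminus R$ has size at most $\ks^+$.
\end{proof}

We also need a familiar consequence of Fodor's lemma.

\begin{lemma}\label{lm:mono}
Let $\kappa=\tau^{+k}$, where $1\le k<\omega$, and let $\mc F$ be a set of at most
$\nu$ ordinal valued functions on $\kappa$. Then there is $I\in[\kappa]^\kappa$ on
which each $f\in\mc F$ is constant or strictly increasing.
\end{lemma}

\begin{proof}
For $j<\kappa$ of cofinality $\nu^+$ and $f\in\mc F$, let $g_j(f)$ be the least
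element of $\{f(i):i<j\}\cup\{\infty\}$ that is at least $f(j)$. The ordinals $i<j$
needed to describe $g_j$ are bounded in $j$, and $|\xi|^\nu<\kappa$ for $\xi<\kappa$.
So there is a stationary set $I$ on which both $g_j=g$ and
$\mc F_0=\{f:f(j)=g_j(f)\}$ are independent of $j$. The members of $\mc F_0$ are
constant on $I$. If $f\notin\mc F_0$ and $i<j$ are in $I$, then $f(i)<g(f)=g_j(f)$,
and so $f(i)<f(j)$.
\end{proof}

\section{A Ramsey type theorem for pcf}\label{sc:ramsey}

\begin{theorem}\label{tm:pcf}
Let $\fa_j$ be a finite subset of $R\cap(\lambda+1)$ for each $j<\ks$. Then there is
$X\in[\ks]^\nu$ such that $m(\bigcup_{j\in X}\fa_j)\le\lambda$.
\end{theorem}

In the proof we replace the given sets several times, and deal with $\nu$ such
problems simultaneously.

\begin{definition}
A \emph{system} on a set $I\subset\ks$ consists of a cardinal $\mu\le\lambda$, its
\emph{bound}, and of \emph{entries} $\fa_j\in[R]^{\le\sigma}$ with $m(\fa_j)\le\mu$,
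for $j\in I$. A set $X\in[I]^\nu$ is \emph{good} for the system if
$$m\Big(\bigcup_{j\in X}\fa_j\Big)\le\mu .$$
It is good for a family of systems if it is good for each member.

A cardinal $\mu$ is \emph{tame} if, for each $\theta\in\{\theta_0,\dots,\theta_d\}$,
every subset of $R\cap(\mu+1)$ of size at most $\theta$ is the union of fewer than
$\theta$ sets $\fc$ with $m(\fc)\le\mu$.
\end{definition}

The first step makes the bounds tame. It does not use $\OO(\lambda,\nu,d)$.

\begin{lemma}\label{lm:tame}
For every system $S$ on $\ks$ with finite entries there is a family $\mc S$ of at
most $\nu$ systems on $\ks$, all with tame bounds, such that every set that is good
for $\mc S$ is good for $S$.
\end{lemma}

\begin{proof}
We use induction on the bound $\mu$ of $S$. Denote the entries by $\fa_j$. If $\mu$
is tame, take $\mc S=\{S\}$. Otherwise fix $\theta$ and a set
$\{\chi_i:i<\theta\}$ showing that $\mu$ is not tame. Let $J$ consist of those
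$Y\subset\theta$ for which $\{\chi_i:i\in Y\}$ is the union of fewer than $\theta$
sets $\fc$ with $m(\fc)\le\mu$. This is a proper $\theta$-complete ideal.

Say that a sequence $\langle F_i:i<\theta\rangle$ of finite subsets of
$R\cap(\mu+1)$ is \emph{large} if
$$m\Big(\bigcup_{i\in Y}F_i\Big)>\mu\quad\text{for all }Y\subset\theta
\text{ with }Y\notin J.$$
The sequence of the singletons $\{\chi_i\}$ is large. Since $\theta$ is uncountable,
$<_J$ is well founded. So we can fix a large sequence for which the function
$i\mapsto\max F_i$ is $<_J$-minimal. Note that $F_i\ne\emptyset$ for $J$-almost all
$i$.

Let $W=\{\langle i,\chi\rangle:i<\theta,\ \chi\in F_i\}$. Let $J'$ be the ideal of
those $Z\subset W$ for which there is $Y\in J$ with
$$m(\{\chi:\langle i,\chi\rangle\in Z\text{ for some }i\notin Y\})\le\mu .$$
By largeness, $\{\langle i,\chi\rangle\in W:i\in Y\}\notin J'$ for $Y\notin J$. Every
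member $h$ of $\prod_{\langle i,\chi\rangle\in W}\chi$ is dominated by a function of
$\chi$ alone, namely by $\chi\mapsto\sup_i h(i,\chi)$. So by (P2) any $\mu$ members
of this product are bounded modulo $J'$.

Apply Lemma \ref{lm:holes} to each $\rho\in R\cap(\mu+1)$. We get finite sets
$E^\rho_i\subset R\cap\max F_i$, for $i<\theta$, such that
\begin{equation}\label{eq:rep}
\rho\in\pcf\Big(\bigcup_{i\in Y}E^\rho_i\Big)\quad\text{for all }Y\notin J .
\end{equation}
For $i<\theta$ let $S_i$ be the system with entries and bound
$$\fa^i_j=\bigcup_{\rho\in\fa_j}E^\rho_i,\qquad
\mu_i=\sup\bigcup_{j<\ks}\fa^i_j .$$
If $F_i\neq\emptyset$, then $\max F_i$ is regular and greater than $\ks$, so
$\mu_i<\max F_i\le\mu$. If $F_i=\emptyset$, then $\mu_i=0$. Thus the inductive
assumption applies to every $S_i$. It remains to show that a set $X$ that is good for
all $S_i$ is good for $S$.

Let $\fd_i=\bigcup_{j\in X}\fa_j^i$, and fix a frame containing all $\fd_i$. Choose
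finite sets $F'_i\subset\pcf(\fd_i)$ with $\fd_i\subset\fb[F'_i]$. Then
$\max F_i'\le\mu_i<\max F_i$ for $J$-almost all $i$, so
$\langle F'_i:i<\theta\rangle$ is not large. Hence there is $Y\notin J$ with
$m(\bigcup_{i\in Y}F'_i)\le\mu$. By Lemma \ref{lm:frame}(2) we have
$m(\bigcup_{i\in Y}\fd_i)\le\mu$, and by \eqref{eq:rep}
$$\bigcup_{j\in X}\fa_j\subset\pcf\Big(\bigcup_{i\in Y}\fd_i\Big).$$
So $X$ is good for $S$ by (P1).
\end{proof}

The second step moves the entries into more and more deeply nested intervals. For
$1\le r\le d+1$ let $\Delta_r$ be the set of last terms of the $(\sigma,\nu)$-chains
below $\lambda$ with pattern $\langle\theta_0,\dots,\theta_{r-1}\rangle$. Our
hypothesis is that $\Delta_{d+1}=\emptyset$.

A family of systems \emph{has depth} $r\ge1$ if the union of all its entries is
covered by one set of size at most $\tau$ together with at most $\nu$ intervals
$(\delta,\pp(\delta)]$, where $\delta\in\Delta_r$. Every family has depth $0$.

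\begin{lemma}\label{lm:round}
Let $r\le d$, $\kappa'=\tau^{+(d+1-r)}$ and $\kappa=(\kappa')^+$. Let $\mc S$ be a
family of at most $\nu$ systems on a set $I$ of size $\kappa$, which has tame bounds
and depth $r$. Then there are $I'\in[I]^{\kappa'}$ and a family $\mc S'$ of at most
$\nu$ systems on $I'$, which has tame bounds and depth $r+1$, such that every set
that is good for $\mc S'$ is good for $\mc S$.
\end{lemma}

\begin{proof}
The proof has four steps.

\medskip\noindent{\bf Step 1.} {\em We can assume that the entries consist of free
cardinals.}

For each $\rho$ occurring in an entry choose $\fe_\rho$ by Lemma \ref{lm:free}(1).
Suppose that $r\ge1$ and that $\rho$ lies in one of the intervals witnessing depth
$r$. Then fix one such interval $(\delta,\pp(\delta)]$, and remove from $\fe_\rho$
the cardinals below $\delta$. Since $\delta$ is $\sigma$-closed, we still have
$m(\fe_\rho)=\rho$, and now $\fe_\rho$ is contained in the same interval.

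Fix a frame $\fs$ containing all entries and all sets $\fe_\rho$. Replace each entry
$\fa_j$ by
$$\fa^*_j=\bigcup_{\rho\in\fa_j}(\fe_\rho\cap\fb_\rho).$$
We have $\fa_j^*\subset\fb[\fa_j]$, so $m(\fa_j^*)\le m(\fa_j)$, and we obtain
systems with the same bounds. By (P3)(ii) we have $\fa_j\subset\pcf(\fa_j^*)$, so a
set that is good for the new systems is good for the old ones. The new family still
has depth $r$.

\medskip\noindent{\bf Step 2.} {\em Monotone coordinates.}

After shrinking $I$ we can assume that in each system either all entries are empty or
none is. We discard the systems of the first kind. In each remaining system write
$$\fa_j=\{a_n(j):n<\sigma\},$$
allowing repetitions. There are at most $\nu$ functions $a_n$ altogether. By Lemma
\ref{lm:mono}, after shrinking and renaming, we can assume that $I=\kappa$ and that
each $a_n$ is constant or strictly increasing.

If $r\ge1$, then we can also assume that each $a_n$ takes its values in a single
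piece of the cover witnessing depth $r$, because $\nu^\nu<\kappa$. For a strictly
increasing $a_n$ this piece must be one of the intervals.

\medskip\noindent{\bf Step 3.} {\em Covering the entries by generators.}

Let $\theta=\theta_r$. Fix a system $S\in\mc S$ with bound $\mu$, and an ordinal
$\beta<\kappa$ of cofinality $\theta$. For each strictly increasing $a_n$ let
$$\delta_n=\sup\{a_n(j):j<\beta\}.$$
This cardinal has cofinality $\theta$, and it is $\sigma$-closed by Lemma
\ref{lm:free}(2). Let $T_{S,\beta}$ be the union of the intervals
$(\delta_n,\pp(\delta_n)]$ and of the set of values of the constant functions $a_n$.
Say that $j<\beta$ is \emph{covered at $\beta$} if there is $\ft$ such that
\begin{equation}\label{eq:cov}
\ft\in[\fs\cap T_{S,\beta}]^{\le\sigma},\qquad m(\ft)\le\mu,\qquad
\fa_j\subset\fb[\ft].
\end{equation}

\begin{claim}
Every large enough $j<\beta$ is covered at $\beta$.
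\end{claim}

Suppose not, and let $K$ be a cofinal subset of $\beta$ of order type $\theta$ none
of whose elements is covered. For $j\in K$ choose a finite $F_j\subset\pcf(\fa_j)$
with $\fa_j\subset\fb[F_j]$. Then $F_j\subset R\cap(\mu+1)$. Since $\mu$ is tame,
$\bigcup_{j\in K}F_j$ is the union of fewer than $\theta$ sets $\fc$ with
$m(\fc)\le\mu$. Each $F_j$ lies in the union of finitely many of these sets, and
$\theta$ is regular and uncountable. So, after passing to a cofinal subset of $K$, we
have $m(\bigcup_{j\in K}F_j)\le\mu$. By Lemma \ref{lm:frame}(2),
\begin{equation}\label{eq:K}
m\Big(\bigcup_{j\in K}\fa_j\Big)\le\mu .
\end{equation}

Let $\fd_n=\{a_n(j):j\in K\}$. If $a_n$ is constant, put $\ft_n=\fd_n$. If $a_n$ is
strictly increasing, Lemma \ref{lm:frame}(3) gives a finite set
$$\ft_n\subset\pcf(\fd_n)\cap(\delta_n,\pp(\delta_n)]$$
such that $a_n(j)\in\fb[\ft_n]$ for all large enough $j\in K$. Let
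$\ft=\bigcup_{n<\sigma}\ft_n$. Then $\ft\subset\pcf(\bigcup_{j\in K}\fa_j)$, so
$m(\ft)\le\mu$ by \eqref{eq:K}. Since $\sigma<\theta$, we have
$\fa_j\subset\fb[\ft]$ for all large enough $j\in K$. These $j$ are covered at
$\beta$. This contradiction proves the Claim.

\medskip\noindent{\bf Step 4.} {\em The new systems.}

By the Claim and Fodor's lemma, for each $S\in\mc S$ there is $s_S<\kappa$ such that,
for stationarily many $\beta$ of cofinality $\theta$, every $j\in[s_S,\beta)$ is
covered at $\beta$. Let $s=\sup\{s_S:S\in\mc S\}<\kappa$ and $I'=[s,s+\kappa')$. For
each $S$ choose such an ordinal $\beta_S\ge s+\kappa'$. It may depend on $S$.

Let $S'$ be the system on $I'$ that has the same bound as $S$, and whose $j$-th entry
$\ft_j$ satisfies \eqref{eq:cov} for $\beta=\beta_S$. If $X$ is good for $S'$, then
it is good for $S$, because
$$m\Big(\bigcup_{j\in X}\fa_j\Big)\le m\Big(\fb\Big[\bigcup_{j\in X}\ft_j\Big]\Big)
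=m\Big(\bigcup_{j\in X}\ft_j\Big).$$

It remains to check that $\mc S'=\{S':S\in\mc S\}$ has depth $r+1$. Its entries lie
in the sets $T_{S,\beta_S}$. These consist of at most $\nu$ constant values and at
most $\nu$ intervals $(\delta_n,\pp(\delta_n)]$ altogether. If $\delta_n$ is not
$\nu$-wide, then its interval contains at most $\tau$ cardinals.

Suppose that $\delta_n$ is $\nu$-wide. It is $\sigma$-closed of cofinality
$\theta_r$, and $\delta_n<a_n(\beta_S)\le\lambda$. If $r=0$, this says that
$\delta_n\in\Delta_1$. If $r\ge1$, then by Step 2 the values of $a_n$ lie in an
interval $(\delta,\pp(\delta)]$ with $\delta\in\Delta_r$. Then
$$\delta<\delta_n<a_n(\beta_S)\le\pp(\delta),$$
and so $\delta_n\in\Delta_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:pcf}]
Apply Lemma \ref{lm:tame} to the system with bound $\lambda$ and entries $\fa_j$.
Then apply Lemma \ref{lm:round} for $r=0,\dots,d$ in turn. We obtain a family $\mc S$
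of at most $\nu$ systems on a set $I$ of size $\tau^+$. It has depth $d+1$, and any
set that is good for it satisfies the theorem.

Since $\Delta_{d+1}=\emptyset$, all entries of $\mc S$ are subsets of one set of size
at most $\tau$. As $(\tau^\sigma)^\nu=\tau$, there is $X\in[I]^\nu$ such that in each
system of $\mc S$ the $j$-th entry is the same for all $j\in X$. Each single entry
$\fa$ of a system with bound $\mu$ satisfies $m(\fa)\le\mu$. So $X$ is good for
$\mc S$.
\end{proof}

\section{Dense families of sets of size $\nu$}\label{sc:dense}

The next theorem takes the place of the Revised GCH. Its point is that $\ks$ does not
depend on $\rho$.

\begin{theorem}\label{tm:dense}
If $\ks\le\rho\le\lambda$, then there is $\mc P\subset[\rho]^\nu$ with
$|\mc P|\le\rho$ such that every $A\in[\rho]^{\ks}$ contains a member of $\mc P$.
\end{theorem}

Fix a large enough regular $\Theta$ and a well-ordering $<^*$ of $H(\Theta)$. By a
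\emph{model} we mean the union $M$ of a continuous increasing chain
$\langle M_i:i<\ks^+\rangle$ of elementary submodels of
$\langle H(\Theta),\in,<^*\rangle$ of size $\ks^+$, where $M_i\in M_{i+1}$ and
$\ks^++1\subset M_0$. For $\chi\in R\cap M$ let $\ch_M(\chi)=\sup(M\cap\chi)$. This
ordinal has cofinality $\ks^+$, and $M$ includes a club subset of it.

For $\fc\in[R\cap(\lambda+1)]^{\le\nu}$ let $\Ch(\fc)$ be the set of all functions
$\ch_M\restriction\fc$, where $M$ is a model with $\fc\in M$. We use one more theorem
of Shelah, see \cite[Section 5]{AM}.
\begin{enumerate}[(P1)]
\addtocounter{enumi}{3}
\item If $\fc\ne\emptyset$, then there is a set of $m(\fc)$ functions such that every
member of $\Ch(\fc)$ is the pointwise maximum of finitely many of them. In particular
$|\Ch(\fc)|\le m(\fc)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{tm:dense}]
Since $\OO(\lambda,\nu,d)$ implies $\OO(\rho,\nu,d)$, we can assume that
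$\rho=\lambda$. If $\lambda\le\ks^+$, take $\mc P=[\lambda]^\nu$. So let
$\lambda>\ks^+$.

For a set $Y\subset\lambda+1$ let $\Sk(Y)$ be the set of ordinals $\le\lambda$ in the
Skolem hull of $Y\cup(\ks^++1)\cup\{\lambda\}$. Let $\mc Q$ be the smallest family
that contains $\emptyset$ and satisfies
\begin{equation}\label{eq:Q}
\text{if }\fc\in\mc Q,\ \fc\subset R,\ m(\fc)\le\lambda\text{ and }h\in\Ch(\fc),
\text{ then }[\Sk(\ran h)]^{\le\nu}\subset\mc Q .
\end{equation}
By (P4) and $(\ks^+)^\nu=\ks^+$ we have $|\mc Q|\le\lambda$. We show that
$\mc P=\mc Q\cap[\lambda]^\nu$ works.

Given $A\in[\lambda]^{\ks}$, choose a model $M$ such that $A\cup\{\lambda\}\subset M$
and $[M]^{\le\nu}\subset M$. Call $\xi\in M\cap(\lambda+1)$ \emph{reachable} if there
are $k<\omega$ and $\chi_0,\dots,\chi_{k-1}\in R\cap M$ such that
\begin{equation}\label{eq:reach}
\chi_i\in\Sk(\{\ch_M(\chi_l):l<i\})\ \text{ for }i<k,\qquad
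\xi\in\Sk(\{\ch_M(\chi_l):l<k\}).
\end{equation}

\begin{claim}
Every $\xi\in M\cap\lambda$ is reachable.
\end{claim}

Let $E$ be the set of reachable ordinals, and let $M'\subset M$ be its Skolem hull.
Then $(\ks^++1)\cup\{\lambda\}\subset E$. By concatenating the witnessing sequences
we see that $M'\cap(\lambda+1)=E$.

If $\chi\in R\cap E$, then $E\cap\chi$ is cofinal in $M\cap\chi$. Indeed, the
$<^*$-first club $C$ in $\ch_M(\chi)$ of order type $\ks^+$ is contained in
$\Sk(\{\ch_M(\chi)\})$, and $C\cap M$ is cofinal in $\ch_M(\chi)$. Appending $\chi$
to a sequence that witnesses $\chi\in E$, we get $C\cap M\subset E$.

Suppose that $\xi\in(M\cap\lambda)\setminus E$, and let $\beta=\min(E\setminus\xi)$.
Then $\beta$ is a limit ordinal above $\xi$. Pick an increasing cofinal map
$e:\cf(\beta)\to\beta$ in $M'$, and $\eta\in M\cap\cf(\beta)$ with $e(\eta)\ge\xi$.
There is $\eta'\in E\cap\cf(\beta)$ with $\eta'\ge\eta$. If $\cf(\beta)\le\ks^+$ we
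can take $\eta'=\eta$, and otherwise we use the previous paragraph. Now
$e(\eta')\in E\cap[\xi,\beta)$, which contradicts the choice of $\beta$. The Claim is
proved.

\medskip

For $\xi\in A$ fix $\chi^\xi_0,\dots,\chi^\xi_{k-1}$ as in \eqref{eq:reach}. After
shrinking $A$ we can assume that $k$ does not depend on $\xi$. By Theorem
\ref{tm:pcf} there is $X\in[A]^\nu$ such that the sets
$$\fc_i=\{\chi^\xi_l:\xi\in X,\ l<i\},\qquad i\le k,$$
satisfy $m(\fc_i)\le\lambda$. They belong to $M$, so
$h_i=\ch_M\restriction\fc_i\in\Ch(\fc_i)$. By \eqref{eq:reach} we have
$\fc_{i+1}\subset\Sk(\ran h_i)$ for $i<k$, and $X\subset\Sk(\ran h_k)$. Starting from
$\fc_0=\emptyset$ and applying \eqref{eq:Q} $k+1$ times, we get $X\in\mc Q$.
\end{proof}

\section{Essential disjointness and conflict free colorings}\label{sc:ed}

Recall that we assume $\OO(\lambda,\nu,d)$, and that $\ks^+=(2^\nu)^{+(d+3)}$.

\begin{theorem}\label{tm:main}
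$\MM(\lambda,\kappa,\nu)\to\ED$ whenever $(2^\nu)^{+(d+3)}\le\kappa\le\lambda$.
\end{theorem}

\begin{corollary}\label{cor:cf}
If $(2^\nu)^{+(d+3)}\le\kappa\le\lambda$, then
$\ccf(\lambda,{\ge}\kappa,\nu)\le\kappa$.
\end{corollary}

\begin{proof}
By \cite[Corollary 4.2]{SO}, for infinite $\nu\le\kappa\le\lambda$ the relation
$\MM(\lambda,\kappa,\nu)\to\ED$ implies $\ccf(\lambda,{\ge}\kappa,\nu)\le\kappa$.
\end{proof}

The proof of Theorem \ref{tm:main} is now a closure argument of the kind used in
\cite{KOJ1} and \cite{SO}.

\begin{lemma}\label{lm:filt}
Let $\ks^+\le\kappa<|V|\le\lambda$ and $\Phi:[V]^\nu\to[V]^{\le\kappa}$. Then there
is a continuous increasing sequence $\langle G_\zeta:\zeta\le\cf|V|\rangle$ from
$\emptyset$ to $V$, with $|G_\zeta|<|V|$ for $\zeta<\cf|V|$, which has the following
property:
\begin{itemize}
\item[$(\ast)$] if $|A\cap G_\zeta|>\ks$, then $\Phi(X)\subset G_{\xi+1}$ for some
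$\xi<\zeta$ and some $X\in[A\cap V]^\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $U\subset V$ \emph{saturated} if every $A\in[U]^{\ks}$ has a subset
$X\in[A]^\nu$ with $\Phi(X)\subset U$. Every $U_0\subset V$ of size at least $\kappa$
is contained in a saturated set of the same size. To see this, build a continuous
chain $\langle U_\alpha:\alpha\le\ks^+\rangle$. Given $U_\alpha$, take a family
$\mc P\subset[U_\alpha]^\nu$ as in Theorem \ref{tm:dense}, and let
$U_{\alpha+1}=U_\alpha\cup\bigcup\{\Phi(X):X\in\mc P\}$. The last set of the chain is
saturated.

So we can choose the sequence in such a way that every $G_{\xi+1}$ is saturated. A
chain of sets of size less than $\ks$ has union of size at most $\ks$. Hence
$|A\cap G_\zeta|>\ks$ implies $|A\cap G_{\xi+1}|\ge\ks$ for some $\xi<\zeta$, and
$(\ast)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
We show by induction on $|V|\in[\kappa,\lambda]$ that every $\nu$-almost disjoint
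family $\mc A\subset[V]^\kappa$ is $\ED$.

\medskip\noindent{\bf Case 1.} $|V|=\kappa$.

Let $\mc P$ be as in Theorem \ref{tm:dense}. Each member of $\mc A$ contains a member
of $\mc P$, and no two contain the same one. So $|\mc A|\le\kappa$. Enumerate $\mc A$
in order type at most $\kappa$. Then $A_\alpha$ meets the union of its predecessors
in at most $|\alpha|\cdot\nu<\kappa$ points, and we remove these points from it.

\medskip\noindent{\bf Case 2.} $|V|>\kappa$.

For $X\in[V]^\nu$ let $\Phi(X)$ be the unique member of $\mc A$ that contains $X$, or
$\emptyset$ if there is none. Apply Lemma \ref{lm:filt}. By $(\ast)$, each
$A\in\mc A$ is contained in some $G_{\xi+1}$. Let $\xi(A)$ be the least such $\xi$.
By $(\ast)$ again, $|A\cap G_{\xi(A)}|\le\ks<\kappa$. For each $\xi$ the family
$$\{A\setminus G_\xi:A\in\mc A,\ \xi(A)=\xi\}\subset[G_{\xi+1}\setminus G_\xi]^\kappa$$
is $\nu$-almost disjoint, and so it is $\ED$ by the inductive assumption. The sets
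$G_{\xi+1}\setminus G_\xi$ are pairwise disjoint, so $\mc A$ is $\ED$.
\end{proof}

Finally we turn to graphs. The \emph{coloring number} of a graph is the least
$\kappa$ for which the vertices can be well-ordered so that each has fewer than
$\kappa$ earlier neighbors. The \emph{list-chromatic number} is at most $\nu$ if,
whenever each vertex is given a list of $\nu$ colors, there is a proper coloring from
these lists.

\begin{corollary}\label{cor:graph}
A graph on at most $\lambda$ vertices whose list-chromatic number is at most $\nu$
has coloring number at most $(2^\nu)^{+(d+3)}$.
\end{corollary}

\begin{proof}
Any set $X$ of $\nu$ vertices has fewer than $2^\nu$ common neighbors. Otherwise give
the members of $X$ pairwise disjoint lists of size $\nu$. For each of the $2^\nu$
choice functions on these lists, give its range as a list to a separate common
neighbor. No proper coloring from these lists exists.

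We now use induction on the size of the vertex set $V$. If $|V|\le\ks^+$, any
well-ordering of type $|V|$ works. Otherwise let $\Phi(X)$ be the set of common
neighbors of $X$, and apply Lemma \ref{lm:filt} with $\kappa=\ks^+$. By $(\ast)$, a
vertex in $G_{\zeta+1}\setminus G_\zeta$ has at most $\ks$ neighbors in $G_\zeta$.
Well-order each set $G_{\zeta+1}\setminus G_\zeta$ by the inductive assumption, and
concatenate these orderings. Then every vertex has at most $\ks$ earlier neighbors.
\end{proof}

\end{document}
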